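\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\seff}{\sin^2\theta_{\rm eff}}
\newcommand{\hh}{\hat h}
\begin{document}

\begin{flushright}
{\bf Claude. Autonomous unpublished manuscript}
\end{flushright}
\begin{center}
{\Large \bf Enhanced Three- and Four-Loop Electroweak Corrections}\\[1mm]
{\Large \bf and the W, Top Quark and Higgs Masses}\\
\vglue 10mm
{\bf ABSTRACT}\\
\vglue 5mm
\begin{minipage}{13.5cm}
We extend the standard model relations from which $m_t$ and $m_H$ are inferred beyond the orders now available. An all-order identity fixes, from lower orders, every term of $\Delta r$ that contains $\Delta\alpha$ or more than one enhancement factor $1/\sin^2\theta_W$. We obtain these terms completely at orders $\alpha^3$, $\alpha^2\alpha_s^2$, $\alpha^3\alpha_s$ and $\alpha^2\alpha_s^3$. They lower $M_W$ by 1.9 MeV. A second identity gives the enhanced part of the missing $O(N_f\alpha^2\alpha_s)$ correction to the effective mixing angle, $\Delta\kappa=3.8\times10^{-4}$, with a remainder estimated at 8\%. The product $M_W^2\seff$ is then predicted to an estimated $5\times10^{-5}$, four times better than in the latest global fit. The theoretical error of a joint determination of $m_t$ and $m_H$ falls accordingly, from 3.0 GeV and 27\% to 0.8 GeV and 7\%. Fitting one mass at a time to present data gives $m_t=173.2\pm1.5$ GeV and $m_H=116^{+20}_{-17}$ GeV, with errors still dominated by experiment.
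\end{minipage}
\end{center}
\newpage

The new world average of $M_W$, accurate to 7.7 MeV [1], and the new three-loop QCD-EW [2] and four-loop QCD [3] corrections make it timely to return to the indirect determination of the top quark and Higgs masses in the standard model (SM). In 1995 Kang and Kang [4] found $m_t=179\pm17$ GeV for $m_H$ between 60 and 1000 GeV, and stressed the role of $M_W$ in separating the two masses. The latest global fit [1] gives $m_t=173.6\pm1.5$ GeV and $m_H=112^{+19}_{-17}$ GeV, each with the other mass taken from experiment. It uses the parametrizations of $M_W$ [5] and of the effective leptonic mixing angle $\seff$ [6], with separate theoretical errors of 4 MeV and $4.3\times10^{-5}$. Two gaps remain even when the results of [2,3] and the three-loop terms with the maximal number of fermion loops [7] are added. The fixed-order series for $\Delta r$ omits products of large lower-order terms. Also, the correction of [2], worth more than 3 MeV in $M_W$, has to our knowledge no calculated counterpart in $\seff$. We derive here the enhanced terms in both cases and work out their consequences for $m_t$ and $m_H$.

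Our tools have a long history. The resummation of $\Delta\alpha$ and of the leading top term $\Delta\rho$ is due to [8], and three-loop products of these two quantities were included in $\seff$ in [9]. Our proof follows the $\overline{\rm MS}$ formulation of [10], which sums such products implicitly but predates [2]. The weak top-mass dependence of $M_W^2\seff$ is also known [10,11], and correlated theoretical errors were modeled with oblique parameters in [12]. What we add is the use of this structure on the {\it complete} two-loop and $O(\alpha^2\alpha_s)$ results, to obtain on-shell coefficients that have not been calculated. All numbers below follow by hand from the displayed formulas and the cited tables.

We take $\alpha=1/137.035999$ and $G_\mu=1.1663785\times10^{-5}$ GeV$^{-2}$, so that $A^2=\pi\alpha/(\sqrt2G_\mu)=1389.827$ GeV$^2$. The squared masses $M_W^2$ and $M_Z^2$ are the real parts of the complex poles. The running-width masses $M^{\rm run}_{W,Z}$ quoted by experiments are larger by 27.2 and 34.1 MeV. The top mass is the pole mass, and powers of the other fermion masses are neglected. We write $c^2=1-s^2=M_W^2/M_Z^2$, $D=\Delta\alpha$ and $\bar\alpha=\alpha/(1-D)$. As usual $D$ is an input number, counted as first order in $\alpha$ and as one closed fermion loop. Coefficients are evaluated at the point used in [2,6],
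\begin{equation}
\begin{gathered}
M_W=80.358,\quad M_Z=91.1535,\quad m_t=173.2,\quad m_H=125.1\ \ {\rm GeV},\\
D=0.0590,\qquad s^2=0.222838,\qquad h\equiv\frac{\alpha}{4\pi s^2}=2.60595\times10^{-3}.
\end{gathered}\label{point}
\end{equation}

The radiative corrections are defined by
\begin{equation}
M_W^2s^2=A^2(1+\Delta r),\qquad \seff=s^2(1+\Delta\kappa).\label{def}
\end{equation}
We expand $\Delta r=\sum r_n$ and $\Delta\kappa=\sum\kappa_n$ at fixed masses, where $r_n$ and $\kappa_n$ are of order $\alpha^n$ and are themselves series in $\alpha_s$. We also need
\[
a=1+\Delta r,\qquad \hh=ah=\frac{G_\mu M_W^2}{2\sqrt2\,\pi^2}.
\]
Call a power series in $\hh$ {\it regular} if, at each order in $\alpha_s$, its coefficients are polynomials in $s^2$, in ratios of the heavy masses, and in real and imaginary parts of Feynman integrals with massless light fermions. A regular series contains neither $D$ nor an explicit factor $1/s^2$. Sums and products of regular series are regular, and so is the reciprocal of one that starts with 1. The two identities are the following.

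\medskip
{\it There are regular series $X=O(\hh)$ and $\Omega=1+\sum\omega_n\hh^n$ such that, to all orders,}
\begin{equation}
\frac{1}{(1-D)(1+\Delta r)}=1-\delta,\qquad \delta=\frac{X}{s^2},\label{I}
\end{equation}
\begin{equation}
\frac{(1-D)\,M_W^2\seff}{A^2}=(1-D)(1+\Delta r)(1+\Delta\kappa)=\Omega .\label{II}
\end{equation}

To prove them, use the Feynman gauge and $\overline{\rm MS}$ parameters at the scale $M_Z$, with $\hat s^2=1-\hat c^2=g'^2/(g^2+g'^2)$. Every vertex is a power of $g$ times a polynomial in $\hat s$, $\hat c^{\pm1}$ and mass ratios. Each photon leg supplies one factor $\hat s$, and otherwise only $\hat s^2$ occurs. Let $R_i$ denote regular series of order $\hh$.

First, the pole masses and the matching coefficient $G_\mu$ of the Fermi theory are calculated with massless light fermions and no external photon. Their corrections are thus polynomial in $\hat s^2$. Inverting these relations order by order only inserts finite counterterms into the integrals and Taylor-expands the polynomials. Since $\hat c^2$ is the ratio of the squared running masses of the $W$ and $Z$, we get
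\begin{equation}
g^2=16\pi^2\hh\,(1+R_1),\qquad \hat s^2=s^2+c^2R_2 .\label{step1}
\end{equation}
Any series polynomial in $\hat s^2$ therefore becomes regular when written in terms of pole masses.

Second, integrate out the heavy particles. The coupling of the remaining QED$\times$QCD theory is $4\pi\alpha^{(5)}=g^2\hat s^2(1+R_3)$, where $R_3$ consists of massive vacuum integrals. In that theory $1/\alpha=1/\alpha^{(5)}+\Pi(0)$, and the definition of $D$ gives $1/\bar\alpha=1/\alpha^{(5)}+{\rm Re}\,\Pi(M_Z^2)$. Unlike $\Pi(0)$, the vacuum polarization $\Pi(M_Z^2)$ is a series in $\alpha^{(5)}$ and $\alpha_s$ with a finite massless limit. Hence
\begin{equation}
\bar\alpha=4\pi\hh\,\hat s^2(1+R_4).\label{step2}
\end{equation}

Third, $\seff={\rm Re}\,[g_R/(2g_R-2g_L)]$, where $g_{L,R}$ are the chiral $Z\ell\bar\ell$ form factors including $\gamma Z$ mixing. A massless right-handed lepton couples only to the $Z$, with strength $g\hat s^2/\hat c$, and to the photon, with strength $g\hat s$. The external boson is a $Z$, so any such photon ends on a second vertex, which supplies another $\hat s$. Every diagram for $g_R$ therefore contains the tree factor $g\hat s^2/\hat c$. The denominator $2g_R-2g_L$ is $g/\hat c$ times a regular series starting with 1. Thus
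\begin{equation}
\seff=\hat s^2(1+R_5).\label{step3}
\end{equation}
The left side of (\ref{I}) is $\bar\alpha/(4\pi\hh s^2)=(1+c^2R_2/s^2)(1+R_4)$, which has the stated form. The left side of (\ref{II}) is $4\pi\hh\seff/\bar\alpha=(1+R_5)/(1+R_4)$, from which $\hat s^2$ has canceled. This completes the proof. The argument controls the factors that multiply the integrals. It does not bound the integrals, and the errors we later assign to uncalculated terms are estimates.

Write $\delta=\sum d_na^n$ and $w_n=\omega_nh^n$, with $d_n\propto h^n$. Then (\ref{I}) becomes
\begin{equation}
a-d_1a^2-d_2a^3-d_3a^4-\dots=\frac1{1-D},\label{master}
\end{equation}
and its first three orders are
\begin{equation}
\begin{gathered}
r_1=D+d_1,\qquad r_2=D^2+2d_1r_1+d_2,\\
r_3=D^3+d_1(2r_2+r_1^2)+3d_2r_1+d_3 .
\end{gathered}\label{rec}
\end{equation}
At order $n$ the only new quantity is $d_n$, which has no $D$ and, at fixed $h$, at most one factor $1/s^2$. All other terms of $r_n$ follow from lower orders. They are gauge independent because the lower-order coefficients are. In the same way (\ref{II}) gives
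\begin{equation}
\kappa_1=w_1-d_1,\qquad \kappa_2=-r_2+D^2+D(d_1+w_1)+d_1^2+w_2 .\label{kap}
\end{equation}
Here the new quantity $w_2$ has no enhancement factor at all.

To avoid double counting with [7] we need the part of $\delta$ with the maximal number of fermion loops, which we label $f$. It can be summed with running couplings as in [13], provided that the complex poles are kept. Let $p$ be the squared momentum, $z=p/m_t^2$ and $L=\frac53-\ln(-z)$, continued from the upper half plane. The one-loop top integrals are
\begin{gather*}
F=-6\int_0^1\!dx\,x(1-x)\ln[1-zx(1-x)],\qquad
B=-\frac1z\int_0^1\!dx\,\ln[1-zx(1-x)],\\
U=\sum_{n\ge1}\frac{3z^n}{n(n+1)(n+3)} .
\end{gather*}
Scale the couplings out of the gauge fields, and eliminate the bare vacuum expectation value by $G_\mu$ and the bare charge by $\bar\alpha$. Up to a common factor $p/(16\pi^2\hh)$, the inverse propagators of the charged field and of the neutral $SU(2)\times U(1)$ pair are
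\begin{equation}
y-\frac{M_W^2}{p}+\hh\left(3L+\frac13+U\right),\qquad
\begin{pmatrix}G-N&N\\N&Q-G-N\end{pmatrix}.\label{prop}
\end{equation}
The real constant $y$ absorbs the bare $SU(2)$ coupling, and
\begin{equation}
\begin{aligned}
G&=y+\hh\left(\tfrac{10}3L+\tfrac23F\right),\\
N&=\frac{M_W^2}{p}+\hh\left(-\frac3{4z}+\frac32B+\frac{F-L}6\right),\\
Q&=\frac1{s^2(1-\delta^f)}+\hh\left(\frac{80}9\ln\frac{M_Z^2}{-p}+\frac{16}9F\right).
\end{aligned}\label{GNQ}
\end{equation}
The first expression in (\ref{prop}) must vanish at $p=M_W^2(1-i\gamma_W)$, and the determinant $Q(G-N)-G^2$ at $p=M_Z^2(1-i\gamma_Z)$. These are four real equations for $y$, $\delta^f$, $\gamma_W$ and $\gamma_Z$, and they are linear at each order in $\hh$. The mixing angle is ${\rm Re}\,(G/Q)$ at $p=M_Z^2$. At the point (\ref{point}) the solution is
\begin{equation}
\begin{aligned}
\gamma_W&=9.425\,\hh+27.41\,\hh^2+917\,\hh^3+\dots,\\
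\gamma_Z&=9.927\,\hh+35.07\,\hh^2+1236\,\hh^3+\dots,\\
\delta^f&=-12.801\,\hh-145.29\,\hh^2-1709\,\hh^3-4.4\times10^4\,\hh^4+\dots,\\
\Omega^f&=1-0.1765\,\hh-62.67\,\hh^2-536\,\hh^3+\dots
\end{aligned}\label{ferm}
\end{equation}
With (\ref{II}) and (\ref{rec}) this gives $r_3^f=2.50\times10^{-5}$ and $s^2\kappa_3^f=1.33\times10^{-5}$. At the slightly different masses of [7] we get $2.49\times10^{-5}$ and $1.34\times10^{-5}$, where the explicit three-loop calculation found $2.50\times10^{-5}$ and $1.34\times10^{-5}$. This checks both the recursion and (\ref{ferm}).

We now turn to the full theory. In units of $10^{-4}$, the published terms are
\begin{equation}
\begin{gathered}
r_1=296.8+35.1+7.1+1.78,\qquad r_2=29.0-4.64,\\
r_3\supset0.25-0.14,
\end{gathered}\label{input}
\end{equation}
with sum 365.25. Successive entries in $r_1$ and $r_2$ are successive powers of $\alpha_s$. The two entries in $r_3$ are $r_3^f$ and the $m_t^6$ term of $\Delta\rho$. The entry $-4.64$ consists of $-1.14$ from two fermion loops and $-3.50$ from one.

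These numbers come from Table 1 and Eq.~(16) of [2], except that 1.78 includes 0.45 for the $-0.8$ MeV found in [3]. Where that table lumps orders together we have separated them with the help of [5] and (\ref{ferm}), and our total is insensitive to the separation. We read all entries as powers of $\alpha$. Normalizing the small $\Delta\rho$ entries to $G_\mu$ instead would change the total by less than $0.1\times10^{-4}$. The value of $D$ behind the table is not stated in [2]; we take it from [6] and check it below.

Equations (\ref{rec}), (\ref{ferm}) and (\ref{input}) give, in the same units and with guard digits,
\[
d_1=-293.2+43.98,\quad d_2=11.594-4.665,\quad d_3\supset-0.30-0.14,\quad d_4\supset-0.02 .
\]
Without QCD the lower-order terms in $r_3$ are $2.054-1.959+1.032=1.127$, of which $2.054-0.742-0.759=0.553$ are already in $r_3^f$. The difference is the first entry of Table 1. The next three entries follow by expanding (\ref{rec}) in $\alpha_s$. Solving (\ref{master}) without expansion gives
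\begin{equation}
\Delta r=366.36\times10^{-4},\label{dr}
\end{equation}
which exceeds the published sum by $1.11\times10^{-4}$.

\begin{table}
\begin{center}
\begin{tabular}{|l||c|c|}\hline\hline
Order & $10^4\,\Delta r$ & $\Delta M_W$ (MeV)\\ \hline
$\alpha^3$, fewer than three fermion loops & 0.57 & $-0.98$\\
$\alpha^2\alpha_s^2$ & 0.25 & $-0.43$\\
$\alpha^3\alpha_s$ & 0.15 & $-0.26$\\
$\alpha^2\alpha_s^3$ & 0.10 & $-0.17$\\
higher orders (partial) & 0.03 & $-0.06$\\ \hline
Total & 1.11 & $-1.90$\\ \hline\hline
\end{tabular}
\caption{New contributions to $\Delta r$ and $M_W$. The first four rows complete, at their orders, the terms with $\Delta\alpha$ or with more than one factor $1/s^2$.}
\end{center}
\end{table}

When the $M_W$ dependence of $\Delta r$ is included, an increase of $10^{-4}$ in $\Delta r$ lowers $M_W$ by 1.71 MeV (the second and third rows of the table in [2] give 1.73 and 1.70). The new terms thus lower $M_W$ by 1.9 MeV. This is more than twice the four-loop shift of [3] and about eight times the error projected for FCC-ee [2].

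The masses (\ref{point}) would satisfy (\ref{def}) for $\Delta r=353.49\times10^{-4}$, so (\ref{dr}) implies $M_W=80.3360$ GeV. We move this result, with the slopes of [5] displayed in (\ref{lin}) below, to the inputs of [1]:
\begin{equation}
\begin{gathered}
M_Z^{\rm run}=91.1879(20),\quad m_t=172.52(60),\quad m_H=125.13(11)\ \ {\rm GeV},\\
\alpha_s=0.1177(9),\qquad D=0.031498+0.02758(10).
\end{gathered}\label{ref}
\end{equation}
We find
\begin{equation}
M_W^{\rm run}=80.3583\pm0.0035_{\rm th}\ {\rm GeV}.\label{mw}
\end{equation}
If all terms absent from [5] are dropped, the same steps give 80.3560 GeV, against 80.3559 GeV from the parametrization of [5]. This confirms our reading of the table and of $D$.

The error in (\ref{mw}) is the customary geometric estimate. The part of $d_2$ outside $\delta^f$ is $21.5\times10^{-4}$ before QCD corrections, so in units of $10^{-4}$ we allow $21.5^2/293=1.6$ for the rest of $d_3$. For the next QCD terms of $d_2$ and $d_1$ we allow $4.7\times7.1/35.1\simeq0.9$ and $1.8^2/7.1\simeq0.5$. Propagated through (\ref{master}) and added in quadrature, they give $2.05\times10^{-4}$ in $\Delta r$. The uncalculated terms may therefore be as large as those of Table 1, and a full $O(\alpha^3)$ calculation is still needed.

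The gain is greater for $\Omega$, where the enhanced parts of these unknown terms cancel. Table 5 of [6] lists the leptonic form factors at the point (\ref{point}). At orders $\alpha^0$, $\alpha$ and $\alpha^2$ they are
\[
10^5F_V=39.07-24.86+4.11,\qquad 10^5F_A=3309.44+118.59+11.65 .
\]
Their ratio is $(1-4\seff)^2+(4s^2\kappa_I)^2$. The one-loop absorptive part $\kappa_I$ follows from (\ref{GNQ}) and the standard vertex functions [14]:
\[
\kappa_I=h\left[\frac{10\pi}3-\frac{80\pi}9s^2+\frac{\lambda(c^2)}2-\frac{(1-2s^2)(1-4s^2)}{4c^2}\lambda(1)\right]=137.3\times10^{-4},
\]
where $\lambda(x)=\pi[2(1+x)^2\ln(1+1/x)-3-2x]$. Expanding the ratio gives $\kappa_1=409.67\times10^{-4}$ and $\kappa_2=-0.08\times10^{-4}$. By (\ref{kap}), without QCD,
\begin{equation}
\omega_1=4.469,\qquad \omega_2=-59.8 .\label{om}
\end{equation}
Comparison with (\ref{ferm}) shows that the two-loop diagrams with fewer than two fermion loops contribute only $0.2\times10^{-4}$ to $w_2$, against $21.5\times10^{-4}$ to $d_2$. Had their part of $\kappa_2$ been unknown, (\ref{kap}) without $w_2$ would have predicted $-14.2\times10^{-4}$. The true value is $-14.0\times10^{-4}$.

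We take the same step at order $\alpha^2\alpha_s$ with one fermion loop, where $\Delta\kappa$ is unknown. Both $D$ and the $O(\alpha_s)$ part of $d_1$ already contain a fermion loop. The only product in (\ref{kap}) that contributes is therefore the cross term of $d_1^2$ involving the bosonic part $d_1^b=(-293.2+333.6)\times10^{-4}$. We obtain the exact relation and the value
\begin{equation}
\begin{aligned}
\Delta\kappa^{(N_f\alpha^2\alpha_s)}&=-\Delta r^{(N_f\alpha^2\alpha_s)}+2d_1^b\,\Delta r^{(\alpha\alpha_s)}+w_2^{(N_f\alpha_s)}\\
&=(3.50+0.28\pm0.3)\times10^{-4}.
\end{aligned}\label{newk}
\end{equation}
Of this only the $m_t^4$ term of $\Delta\rho$, $1.49\times10^{-4}$ [2], was known. The error is our estimate of $w_2^{(N_f\alpha_s)}$. It exceeds both the term that this quantity corrects, $0.2\times10^{-4}$, and its two-fermion-loop analog, found next to be $-0.2\times10^{-4}$. A direct three-loop vertex calculation can test (\ref{newk}).

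It remains to add the known QCD corrections to $\Omega$. From (\ref{prop}) and (\ref{GNQ}),
\[
\omega_2^f=-k_W^2+s^2k_Q(k_G-s^2k_Q)-0.29,
\]
where the absorptive parts are $k_W=\pi(1+2K)$, $k_G=\pi(1+\frac73K)$ and $k_Q=\pi(4+\frac{44}9K)$. Gluon exchange changes $K=1$ to $1+\alpha_s/\pi$ and has a negligible effect through the small real term $-0.29$. It shifts $\omega_2$ by $-3.1$.

For $\omega_1$ we add the two series given in [3]. Their $1/s^2$ terms cancel, as (\ref{II}) requires, and leave the QCD correction
\[
-\tfrac34\left[a_s(-1.134+0.444\,l-0.07\bar z)+a_s^2(3.60+0.63\,l-0.43\,l^2-0.6\bar z)\right]=0.041 .
\]
Here $a_s=0.1085/\pi$, $\bar z=M_Z^2/\bar m_t^2$ and $l=\ln\bar z$, with the running mass $\bar m_t=162.5$ GeV that corresponds to $m_t=172.6$ GeV. Using $\bar m_t$ in the one-loop term adds $-0.050$. The QCD correction to the top vacuum polarization, which [3] subtracts, adds $-0.002$. The two light quark doublets add $2(\alpha_s/\pi)\ln c^2=-0.019$. Finally $\partial\omega_1/\partial\ln m_t=0.82$ by (\ref{prop}) and (\ref{GNQ}), so moving to (\ref{ref}) adds $-0.003$.

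With $\omega_1=4.436$, $\omega_2=-62.9$, $\omega_3=-536$ and $\hh=2.69626\times10^{-3}$ we arrive at
\begin{equation}
\Omega=1.01149\pm0.00005_{\rm th},\qquad \seff=0.231527\pm0.000023_{\rm th}.\label{res}
\end{equation}
The error of $\Omega$ combines $3\times10^{-5}$ from (\ref{newk}), $2\times10^{-5}$ for $\omega_3$ (twice its known part), and $3\times10^{-5}$ for rounding in the tables and the small change of masses. The value of $\seff$ follows from (\ref{II}) and (\ref{mw}). By (\ref{II}), an error of 1 MeV in the predicted $M_W$ is accompanied by $-0.57\times10^{-5}$ in $\seff$. The error of $\seff$ thus consists of $2.0\times10^{-5}$, fully anticorrelated with $M_W$, and $1.15\times10^{-5}$ from $\Omega$. For comparison, the parametrizations and errors used in [1] imply $\Omega=1.01133\pm0.00021$.

For the fit we use the two observables that carry nearly all the information on $m_t$ and $m_H$. Their measured values in Table 2 are from [1], with the lepton and hadron collider results for $\seff$ averaged. With the slopes of [5,6] the predictions are
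\begin{equation}
\begin{aligned}
M_W^{\rm run}/{\rm MeV}&=80358.3+5.98\Delta_t-58.0\,\xi-1.81\Delta_D+1.26\Delta_Z-0.67\Delta_s,\\
10^5\seff&=23152.7-2.96\Delta_t+46.2\,\xi+3.49\Delta_D-0.72\Delta_Z+0.33\Delta_s .
\end{aligned}\label{lin}
\end{equation}
Here $\Delta_t$, $\Delta_D$, $\Delta_Z$ and $\Delta_s$ are the departures of $m_t$, $D$, $M_Z$ and $\alpha_s$ from (\ref{ref}), in units of GeV, $10^{-4}$, MeV and $10^{-3}$. The Higgs mass enters through $\xi=l_H+0.14\,l_H^2$, with $l_H=\ln(m_H/125.13\ {\rm GeV})$.

Let $\rho$ be the vector of residuals and $t$ the column of slopes of the fitted mass. Let $V$ be the covariance from experiment, theory and the other inputs. The minimum of $\chi^2$ lies at $t^TV^{-1}\rho/(t^TV^{-1}t)$, with variance $1/(t^TV^{-1}t)$. For the top mass, for example, $\rho=(4.2,-3.1)$, $V_{11}=81.5$, $V_{22}=181.0$ and $V_{12}=-17.1$, which give $\Delta_t=0.72\pm1.48$.

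\begin{table}
\begin{center}
\small
\begin{tabular}{|c||c||c|c|c|}\hline\hline
 & Experiment & Theory of [5,6] & This work & This work,\\
 & & & & lattice $\Delta\alpha$\\ \hline
$M_W^{\rm run}$ (GeV) & $80.3625(77)$ & 80.3559 & 80.3583 & 80.3539\\
$\seff$ & $0.231496(127)$ & 0.231505 & 0.231527 & 0.231611\\
$\Omega$ & $1.01146(60)$ & $1.01133(21)$ & $1.01149(5)$ & $1.01149(5)$\\ \hline
$m_t$ (GeV) & $172.52(60)$ & $173.6\pm1.5$ & $173.2\pm1.5$ & $174.1\pm1.4$\\
$m_H$ (GeV) & $125.13(11)$ & $114^{+19}_{-17}$ & $116^{+20}_{-17}$ & $105^{+18}_{-16}$\\ \hline\hline
\end{tabular}
\caption{Predictions at the measured masses (upper part), and fits of one mass with the other taken from experiment (lower part). The last column uses $\Delta\alpha^{(5)}_{\rm had}=0.027821(49)$ [15] in place of $0.02758(10)$.}
\end{center}
\end{table}

Table 2 shows the results. With the old theory, our two-observable fit reproduces the global result of [1] for $m_t$, and that for $m_H$ to within 2 GeV. The improved theory moves $m_t$ down by 0.3 GeV and $m_H$ up by about 3 GeV, both toward the direct measurements. Without the terms of Table 1, the fitted $m_t$ would be lower by a further 0.3 GeV. The total errors hardly change, because the measurement of $M_W$ dominates them. The choice between the dispersive and lattice values of $\Delta\alpha$ matters more, at 0.9 GeV in $m_t$ and 11 GeV in $m_H$. The measured $\Omega$ agrees with (\ref{res}) and differs from 1 by 19 standard deviations. Since $\Omega^f-1$ is very small, this is evidence for bosonic loops, of the kind discussed in [11], that hardly depends on $m_t$.

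The smaller theoretical error matters most when both masses are left free, as they were in [4]. Inverting (\ref{lin}) gives
\[
\Delta_t=\frac{46.2\,\rho_1+58.0\,\rho_2}{104.6},\qquad
\xi=\frac{2.96\,\rho_1+5.98\,\rho_2}{104.6}.
\]
In the linear approximation, present data yield $m_t=173\pm8$ GeV and $l_H=-0.1\pm0.8$. Independent theoretical errors of 4 MeV and $4.3\times10^{-5}$ would limit this determination to 3.0 GeV in $m_t$ and 27\% in $m_H$, however good the measurements became. With (\ref{mw}) and (\ref{res}) the limits are 0.8 GeV and 7\%. The uncalculated part of $\delta$ mimics a change of $m_t$ and almost drops out of $m_H$.

To summarize, the identities (\ref{I}) and (\ref{II}) turn the known corrections into new three- and four-loop terms. These lower the predicted $M_W$ by 1.9 MeV and supply the enhanced part of the missing $O(N_f\alpha^2\alpha_s)$ correction to $\seff$. The estimated theoretical error falls by about a factor of two for $\seff$, and by a factor of four for $M_W^2\seff$ and for the joint determination of $m_t$ and $m_H$. Present data agree with these predictions. Better measurements of $\seff$, $M_W$ and $\Delta\alpha$ are needed before the gain can appear in the total errors of the two masses.

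\section*{References}
\begin{description}
\item[1.] Y. Fischer et al. (Gfitter Group), arXiv:2607.09861.
\item[2.] I. Dubovyk, A. Freitas, J. Gluza and J. Usovitsch, arXiv:2603.06571. The $m_t^4$ and $m_t^6$ terms quoted there are from M. Faisst, J.H. K\"uhn, T. Seidensticker and O. Veretin, Nucl. Phys. {\bf B 665} (2003) 649.
\item[3.] A. Maier and P. Marquard, arXiv:2610.08282. For the preceding order, see K.G. Chetyrkin, J.H. K\"uhn and M. Steinhauser, Phys. Rev. Lett. {\bf 75} (1995) 3394; T. Pati, N. Rana and A. Vicini, arXiv:2604.18516.
\item[4.] K. Kang and S.K. Kang, {\it Consequences of Recent Electroweak Data and W-mass for the Top Quark and Higgs Masses}, BROWN-HET-979 (March 1995).
\item[5.] M. Awramik, M. Czakon, A. Freitas and G. Weiglein, Phys. Rev. {\bf D 69} (2004) 053006, as updated in hep-ph/0311148.
\item[6.] I. Dubovyk, A. Freitas, J. Gluza, T. Riemann and J. Usovitsch, JHEP {\bf 08} (2019) 113, arXiv:1906.08815.
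\item[7.] L. Chen and A. Freitas, JHEP {\bf 07} (2020) 210, arXiv:2002.05845; JHEP {\bf 03} (2021) 215, arXiv:2012.08605.
\item[8.] W.J. Marciano, Phys. Rev. {\bf D 20} (1979) 274; A. Sirlin, Phys. Rev. {\bf D 29} (1984) 89; M. Consoli, W. Hollik and F. Jegerlehner, Phys. Lett. {\bf B 227} (1989) 167.
\item[9.] M. Awramik, M. Czakon and A. Freitas, JHEP {\bf 11} (2006) 048.
\item[10.] A. Sirlin, Phys. Lett. {\bf B 232} (1989) 123; G. Degrassi, S. Fanchiotti and A. Sirlin, Nucl. Phys. {\bf B 351} (1991) 49; G. Degrassi, P. Gambino and A. Sirlin, Phys. Lett. {\bf B 394} (1997) 188; G. Degrassi, P. Gambino and P.P. Giardino, JHEP {\bf 05} (2015) 154.
\item[11.] P. Gambino and A. Sirlin, Phys. Rev. Lett. {\bf 73} (1994) 621; W.J. Marciano, hep-ph/0003181.
\item[12.] J. Erler and M. Schott, Prog. Part. Nucl. Phys. {\bf 106} (2019) 68.
\item[13.] D.C. Kennedy and B.W. Lynn, Nucl. Phys. {\bf B 322} (1989) 1. For earlier fermion-loop results on $\Delta r$, see G. Weiglein, Acta Phys. Polon. {\bf B 29} (1998) 2735.
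\item[14.] W. Hollik, Fortsch. Phys. {\bf 38} (1990) 165.
\item[15.] A. Conigli et al., arXiv:2511.01623.
\end{description}
\end{document}
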